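\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ks}{{\rm (K$^s$)}}

\title{Sets with the Kakeya property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set in the plane has the Kakeya property if some position other than its
initial one can be reached by continuous movements that sweep as little area
as we please. Cs\"ornyei, H\'era and Laczkovich showed that the nontrivial
connected components of a closed set with this property lie in a null set made
up of parallel lines or of concentric circles. We give a short proof of their
theorem, based on an explicit lower bound for the area swept by a connected
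set. The only topological tool is the homotopy invariance of the winding
number, and the set need not be closed.
\end{abstract}

\section{Introduction and main results}\label{s1}

Answering a question of Kakeya, Besicovitch \cite{B} showed that a needle can
be turned around in the plane while sweeping arbitrarily little area. Which
other sets can be moved so cheaply? A null set consisting of parallel lines can
slide along itself, and a null set consisting of concentric circles can spin
within itself. Following Cs\"ornyei, H\'era and Laczkovich \cite{CHL}, we call
the subsets of such null sets \emph{trivial} (K)\emph{-sets}.

Some of these sets can even be taken to every position at an arbitrarily small
cost in area. Davies \cite{D} proved this for finite unions of parallel
segments. For circular arcs the problem was raised by Cunningham \cite{C}.
Short arcs were settled by H\'era and Laczkovich \cite{HL}, and circles with
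two opposite open arcs removed by Chang and Cs\"ornyei \cite{CC}. Recently
Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite{J} showed that it
suffices to remove two antipodal points. In the other direction, the main
theorem of \cite{CHL} says that a closed set which can be moved at all within
arbitrarily small area becomes a trivial (K)-set once its one-point components
are discarded. The purpose of this note is to give a simpler proof of that
theorem.

We use the terminology of \cite{CHL}. The plane is $\C$, and $\lambda$ is
planar Lebesgue outer measure. The \emph{rigid motions} are the maps
$x\mapsto ux+v$ with $|u|=1$, and $j$ is the identity. A \emph{continuous
movement} is a family $M=(M_t)_{0\le t\le 1}$ of rigid motions such that
$M_0=j$ and $M_t(x)$ is jointly continuous in $t$ and $x$. Under $M$ a set $A$
sweeps
$$W_M(A)=\bigcup_{0\le t\le 1}M_t(A).$$
Let us say that $A$ \emph{reaches} the rigid motion $\alpha$ if the infimum of
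$\lambda(W_M(A))$ over the continuous movements with $M_1=\alpha$ is zero. Then
$A$ has the \emph{Kakeya property} (K) if it reaches some $\alpha\ne j$, and
the \emph{strong Kakeya property} \Ks{} if it reaches every $\alpha$. A
connected component is \emph{nontrivial} if it is not a single point.

\begin{theorem}\label{t1}
If $A\subset\C$ has property {\rm (K)}, then the union of its nontrivial
connected components is a trivial {\rm (K)}-set. In particular, a nonempty
closed connected set with property {\rm (K)} is a point, a segment, a half
line, a line, a circular arc or a circle.
\end{theorem}

\begin{theorem}\label{t2}
A connected set with property \Ks{} is a bounded subset of a line or a proper
subset of a circle. In particular, if it is nonempty and closed, then it is a
point, a segment or a circular arc.
\end{theorem}

For closed sets these are Theorems 1.1 and 1.2 of \cite{CHL}. The extension to
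arbitrary sets appears to be new, and costs nothing extra. The one-point
components cannot be included in Theorem \ref{t1}, even for compact sets; see
\cite[Remark 1.3]{CHL}.

The proof in \cite{CHL} has three parts. First, movements of small area are
constructed that converge uniformly to a steady rotation or translation.
Second, a local separation property of irreducible continua is derived from
theorems of plane topology. Third, these are combined in a case analysis of the
complementary components of such a continuum. We need none of these parts. If a
movement ends in a translation or in a half-turn, then an exponential or a
square turns the paths of all points into closed curves, and comparing two
winding numbers bounds the swept area from below. A movement ending in a small
rotation is reduced to the half-turn by repeating it.

Several ingredients are borrowed. Stopping a movement of area less than $1/n^2$
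at distance about $1/n$ from the identity, repeating it, and passing to a
subsequence are ideas from \cite[Section 3]{CHL}. The final application of
Fubini's theorem is also from \cite{CHL}, where winding numbers occur as well,
in the proof of the separation property. Bounding the area of a homotopy by
winding numbers is a known technique; see for instance \cite[Lemma 2]{FKW}.
Translations are treated as rotations about points at infinity in \cite{CC},
and swept sets are reduced modulo a translation in \cite[Section 2]{LM}. No
result of these papers is used in our proofs.

\section{Two area estimates and the proof of Theorems \ref{t1} and
\ref{t2}}\label{s2}

The first estimate concerns two special final positions.

\begin{lemma}\label{l1}
Let $C\subset\C$ be connected, let $a,b\in C$, let $M$ be a continuous
movement, and let $r<R$.
\begin{enumerate}
\item[{\rm (i)}] If $M_1(x)=x+v$ with $v>0$, and if $\im M_t(a)\le r$ and
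$\im M_t(b)\ge R$ for all $t$, then $\lambda(W_M(C))\ge v(R-r)$.
\item[{\rm (ii)}] If $M_1$ is the half-turn $x\mapsto 2c-x$, and if
$|M_t(a)-c|\le r$ and $|M_t(b)-c|\ge R$ for all $t$, then
$\lambda(W_M(C))\ge \frac{\pi}{2}(R^2-r^2)$.
\end{enumerate}
\end{lemma}

By a \emph{level function} we mean a function of one of the forms
$$h(x)=|x-c|-|c|\quad (c\in\C),\qquad\qquad
h(x)=\langle x,e\rangle\quad (|e|=1),$$
where $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product. Its level
sets are concentric circles or parallel lines, and $|h(a)-h(b)|$ is the
distance between the level sets through $a$ and $b$. To each rigid motion
$\beta\ne j$ we assign a level function $h_\beta$. If $\beta$ is a rotation, we
take the first form, with $c$ the centre. If $\beta$ is a translation, we take
the second form, with $e$ perpendicular to the translation vector.

\begin{lemma}\label{l2}
Let $C\subset\C$ be connected, let $a,b\in C$, and let $M$ be a continuous
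movement with $M_1=\beta\ne j$. Suppose that $|M_t(a)-a|\le\delta$ and
$|M_t(b)-b|\le\delta$ for all $t$, and put
$$m=|\beta(a)-a|+|\beta(b)-b|,\qquad d=|h_\beta(a)-h_\beta(b)|.$$
Then $\lambda(W_M(C))\ge \frac14\, m\,(d-4\delta)$.
\end{lemma}

We prove these lemmas in Sections \ref{s3} and \ref{s4}. First we deduce the
theorems from them.

\begin{proof}[Proof of Theorem \ref{t1}]
For an affine function $f(x)=ux+v$ $(u,v\in\C)$ write $\|f\|=|u|+|v|$. Let $A$
reach $\alpha\ne j$. For each integer $n>1/\|\alpha-j\|$ choose a movement
ending in $\alpha$ under which $A$ sweeps area less than $1/n^2$, and stop it
when its distance from $j$ first equals $1/n$. After rescaling time we have a
continuous movement $M^n$, ending in some $\beta_n$, with
\begin{equation}\label{e1}
\lambda(W_{M^n}(A))<\frac1{n^2},\qquad
\|M^n_t-j\|\le\|\beta_n-j\|=\frac1n\quad(0\le t\le1).
\end{equation}

Along a subsequence, the functions $h_n=h_{\beta_n}$ converge pointwise to a
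level function $h$. Indeed, we may assume that they all have the same form. If
their parameters $e_n$ or $c_n$ have a convergent subsequence, the claim is
clear. Otherwise $|c_n|\to\infty$, we may assume that $c_n/|c_n|\to e$, and
then
$$h_n(x)=\frac{|x|^2-2\langle x,c_n\rangle}{|x-c_n|+|c_n|}
\longrightarrow\langle x,-e\rangle .$$

Let $a\ne b$ be points of the same component $C$ of $A$. The expression
$|f(a)|+|f(b)|$ is another norm on the two-dimensional space of affine
functions. So there is a $K>0$, depending only on $a$ and $b$, such that
$$\|f\|/K\le |f(a)|+|f(b)|\le K\|f\|$$
for all affine $f$. By \eqref{e1}, Lemma \ref{l2} applies to $M^n$ with
$\delta=K/n$ and $m\ge 1/(Kn)$. It gives
$$|h_n(a)-h_n(b)|\le 4\delta+\frac{4}{m}\,\lambda(W_{M^n}(C))\le\frac{8K}{n}.$$
Hence $h(a)=h(b)$. Thus $h$ is constant on every component of $A$.

Let $Y$ be the set of values that $h$ takes on the nontrivial components. If
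$y\in Y$, then the line or circle $\{h=y\}$ contains a connected subset of $A$
with more than one point, so it meets $A$ in a set containing a segment or an
arc. But $\lambda(A)=0$ by \eqref{e1}. By Fubini's theorem, in Cartesian or
polar coordinates, $Y$ has linear measure zero. Therefore $h^{-1}(Y)$ is a null
set, consists of parallel lines or of concentric circles, and covers every
nontrivial component. The second assertion just lists the nonempty closed
connected subsets of lines and circles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $A\neq\emptyset$ be connected and have property \Ks. We have just seen that
$A$ lies in a line or a circle. Choose $M$ with $M_1(x)=-x$ and
$\lambda(W_M(A))<1$, fix $a\in A$, and let $r=\max_t|M_t(a)|$. Every $b\in A$
satisfies $|M_t(b)|\ge |b-a|-r$ for all $t$. If $A$ were unbounded, Lemma
\ref{l1}(ii) would apply with arbitrarily large $R$, which is impossible.

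Finally, suppose that $A$ is a full circle, bounding the open disc $D$. If
$M_1(D)\cap D=\emptyset$ and $z\in D$, then the path $t\mapsto M_t^{-1}(z)$
leaves $D$, so it meets $A$. Thus $D\subset W_M(A)$, and $A$ does not have
property \Ks.
\end{proof}

\section{Proof of Lemma \ref{l1}}\label{s3}

Write $W=W_M(C)$. Let $f\colon\C\to\C$ be continuous with $f\circ M_1=f$. Then
$$\gamma_x(t)=f(M_t(x))\qquad(0\le t\le1)$$
is a closed curve for every $x\in C$. Both parts of the lemma follow from this
observation:
\begin{quote}
$(*)$ \emph{If $|\gamma_a(t)|<|w|<|\gamma_b(t)|$ for all $t$, and $\gamma_b$
has nonzero winding number about $0$, then $w\in f(W)$.}
\end{quote}
Indeed, suppose that $w\notin f(W)$. Then the winding number $N(x)$ of
$\gamma_x$ about $w$ is defined for every $x\in C$. As $y\to x$, the curve
$\gamma_y$ tends uniformly to $\gamma_x$. So for $y\in C$ near $x$ the linear
homotopy between the two curves avoids $w$, and $N(y)=N(x)$. Since $C$ is
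connected, $N$ is constant. Now $N(a)=0$, because $\gamma_a$ lies in a disc
that does not contain $w$. On the other hand $N(b)\ne0$, because $\gamma_b$
misses the segment from $0$ to $w$, and so has the same winding number about
both of these points. This contradiction proves $(*)$.

\medskip
(i) Take $f(x)=e^{-2\pi ix/v}$, so that $|f(x)|=e^{2\pi\im x/v}$. Since
$\re M_t(b)$ increases by $v$ in total, $\gamma_b$ has winding number $-1$
about $0$. If $r<\im z<R$, then $(*)$ gives $f(z)\in f(W)$, that is,
$z\in W+v\Z$. Hence the sets $W+kv$ $(k\in\Z)$ cover the rectangle
$Q=[0,v)\times(r,R)$. The rectangles $Q-kv$ are disjoint and measurable, so
$$v(R-r)\le\sum_{k\in\Z}\lambda\bigl(Q\cap(W+kv)\bigr)
=\sum_{k\in\Z}\lambda\bigl((Q-kv)\cap W\bigr)\le\lambda(W).$$

(ii) We may assume that $c=0$. Take $f(x)=x^2$. The path $M_t(b)$ goes from $b$
to $-b$ and avoids $0$, so its argument changes by an odd multiple of $\pi$.
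Thus $\gamma_b$ has odd winding number about $0$. If $r<|z|<R$, then $(*)$
gives $z^2\in f(W)$, that is, $z\in W\cup(-W)$. Hence
$\pi(R^2-r^2)\le2\lambda(W)$. \qed

\section{Proof of Lemma \ref{l2}}\label{s4}

We may assume that $d>4\delta$. The statement is symmetric in $a$ and $b$, and
is unaffected by an isometric change of coordinates.

If $\beta$ is a translation, we may assume that $\beta(x)=x+v$ with $v>0$, and
that $\im b-\im a=d$. Then $m=2v$. Lemma \ref{l1}(i), with $r=\im a+\delta$ and
$R=\im b-\delta$, gives $\lambda(W_M(C))\ge v(d-2\delta)$, which is more than
we need.

Now let $\beta$ be a rotation. We may assume that its centre is $0$ and that
$|b|-|a|=d$. Write $M_t(x)=e^{i\theta(t)}x+M_t(0)$, where $\theta$ is
continuous and $\theta(0)=0$. We have
$$|e^{i\theta(t)}-1|\,|b-a|=|(M_t(b)-b)-(M_t(a)-a)|\le2\delta<|b-a|,$$
so $\theta$ never takes the values $\pm\pi$. Put $\phi=\theta(1)$, so that
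$\beta(x)=e^{i\phi}x$. Reflecting in the real axis if necessary, we may assume
that $0<\phi<\pi$.

Write $\pi=k\phi+\psi$ with an integer $k\ge1$ and $0\le\psi<\phi$, and choose
$s\in[0,1]$ with $\theta(s)=\psi$. We run through $M$ in full $k$ times, and
then once more up to time $s$. That is, we set
$$F_{l+t}=\beta^l\circ M_t\qquad(l=0,\dots,k,\quad 0\le t\le1,\quad
l+t\le k+s).$$
As $\beta^{l}\circ M_1=\beta^{l+1}\circ M_0$, this defines a continuous
movement $F$, apart from a rescaling of time. The set $W_F(C)$ is covered by
$k+1\le2\pi/\phi$ congruent copies of $W_M(C)$, so
\begin{equation}\label{e2}
\lambda(W_F(C))\le\frac{2\pi}{\phi}\,\lambda(W_M(C)).
\end{equation}

The final position $\sigma=\beta^k\circ M_s$ has angle $k\phi+\psi=\pi$, so it
is a half-turn $x\mapsto2c-x$. Its centre is close to $0$. Indeed,
$\beta^k(a)=-e^{-i\psi}a$ and $0\le\psi<\phi<\pi$, whence
\begin{align*}
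2|c|=|\sigma(a)+a|&\le|M_s(a)-a|+|\beta^k(a)+a|\\
&\le\delta+|e^{i\phi}-1|\,|a|=\delta+|\beta(a)-a|\le2\delta .
\end{align*}
Since $\beta$ preserves the distance from $0$, at every time $\tau$ we have
$|F_\tau(a)|\le|a|+\delta$ and $|F_\tau(b)|\ge|b|-\delta$. Therefore Lemma
\ref{l1}(ii) applies to $F$ with $r=|a|+2\delta$ and $R=|b|-2\delta$, and gives
$$\lambda(W_F(C))\ge\frac\pi2\,(|a|+|b|)(d-4\delta).$$
Combining this with \eqref{e2} and with
$m=|e^{i\phi}-1|\,(|a|+|b|)\le\phi\,(|a|+|b|)$, we obtain
$\lambda(W_M(C))\ge\frac14\,m\,(d-4\delta)$. \qed

\end{document}
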